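\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\title{On finite point sets with long secants\\ in a projective plane over a field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\F}{{\bf F}}
\newcommand{\K}{{\bf K}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cP}{\mathcal P}
\newcommand{\cO}{\mathcal O}

\begin{document}
\maketitle

\begin{abstract}
Let $S$ be a finite non-collinear set in a projective plane over a field of
characteristic $p$, and suppose that every line joining two points of $S$
contains at least $n\ge 8$ of them. Let $s$ be the least power of $p$ with
$s\ge n-1$. We prove that $S$ lies in a finite subplane whenever
$|S|\le (n-2)s^2$. For all $n$ and $p$ there is such a set of size $ns^2+1$
that lies in no finite subplane. We also solve the embedding problem for Steiner
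systems with block size $n\ge 8$ and at most $(n-1)^3$ points: over any field,
an embedded system is a maximal arc of a finite subplane. In odd characteristic
it is therefore a Desarguesian projective or affine plane.
\end{abstract}

\section{The problem and the results}

A \emph{secant} of a point set $S$ in $PG(2,\F)$ is a line containing at least
two points of $S$. We call $S$ an \emph{$SG_n$-set}, after Sylvester and Gallai,
if
\begin{itemize}
\item[(i)] $S$ is finite and is not contained in a line;
\item[(ii)] every secant contains at least $n$ points of $S$.
\end{itemize}
If every secant contains exactly $n$ points, then $S$ is an \emph{embedded
Steiner system} with block size $n$, also known as a set of type $(0,1,n)$.

Hirzebruch's inequality \cite{hi} shows that the complex plane contains no
$SG_4$-set; see also Kelly \cite{ke}. In positive characteristic the finite
subplanes contain many $SG_n$-sets. The problem is to decide when a set
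satisfying (i) and (ii) must come from such a subplane, and in particular which
Steiner systems can be embedded at all.

This problem has been studied for particular classes of designs. Rigby \cite{ri}
dealt with affine planes and Limbos \cite{li} with small triple systems.
Hermitian unitals are treated in \cite{kss,gsv} and Ree unitals in \cite{na}.
The closest general result known to us is due to Ueberberg \cite{ue}: a
non-collinear set of type $(0,1,n)$ in a plane of order $Q$, with
$n\ge\sqrt Q+1$, is a Baer subplane, a unital or a maximal arc. His hypothesis
requires the ambient plane to be small. Lewko's Szemer\'edi--Trotter theorem
\cite{le} holds over arbitrary fields, but it bounds numbers of incidences and
does not produce a subplane.

We make no assumption on the field $\F$ or on the structure of the design. If
$\F$ has characteristic $p>0$, then $s$ always denotes the least power of $p$
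with $s\ge n-1$. For $n\ge8$ the results are as follows.

Theorem \ref{main} states that an $SG_n$-set of size at most $(n-2)s^2$ lies in
a finite subplane. By Section \ref{ex}, this is best possible up to a factor of
about $n/(n-2)$, for every $n$ and $p$. Thus for fixed $n$ and large $p$ the
threshold has order $p^2$. Theorem \ref{steiner} determines the embedded Steiner
systems with at most $(n-1)^3$ points. For sets of arbitrary size, Theorem
\ref{sublines} shows that most secants meet the set in part of a finite subline.

We do not classify the embedded Steiner systems with more than $(n-1)^3$ points,
and our arguments do not apply when $n\le7$.

The proofs take place in the dual plane. There we find a vector field of small
degree tangent to all the lines that correspond to $S$, and we show that it is
the vector field of a Frobenius map. The existence of the field is an instance
of Schwarzenberger's instability argument \cite{sc}. The inequality for its
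degree is of the type proved by du Plessis and Wall \cite{pw} in characteristic
zero, and the Chern classes involved are known from \cite{ms}. We include
proofs valid in every characteristic. The determinants we use are related to the
extactic curves of a foliation \cite{pe}, and one step is the $p$-adic criterion
of St\"ohr and Voloch \cite{sv}.

\section{Examples in finite subplanes}

Some lower bound on $n$ is needed. The nine inflexions of a complex cubic form
an $SG_3$-set, although the complex plane has no finite subplane.

A \emph{maximal arc of degree $n$} in $PG(2,q)$ is a non-empty set that meets
every line in $0$ or $n$ points. The whole plane and the complement of a line
are the examples with $n=q+1$ and $n=q$. For $q$ even, maximal arcs of degree
$n$ exist for every divisor $n\ge2$ of $q$ \cite{de}. For $q$ odd we shall use
the following result.

\begin{theorem}[Ball, Blokhuis and Mazzocca \cite{bbm}]\label{bbm}
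If $q$ is odd and $1<n<q$, then $PG(2,q)$ has no maximal arc of degree $n$.
\end{theorem}

Maximal arcs of degree $n\ge3$ are embedded Steiner systems. For an example with
secants of different sizes, take $n\le q+1$ concurrent lines of $PG(2,q)$. Their
union is an $SG_n$-set of size $nq+1$.

\section{Examples not contained in a finite subplane}\label{ex}

Let $\F=\F_s(\tau)$ with $\tau$ transcendental, and put $U=\F_s+\F_s\tau$. Since
$n\le s+1$, there is a set $T$ of $n$ pairwise independent vectors in $\F_s^2$.
Define
$$S=\{(t_0:t_1:u)\mid (t_0,t_1)\in T,\ u\in U\}\cup\{(0:0:1)\}.$$
This set has $ns^2+1$ points, and they lie on $n$ lines through $(0:0:1)$. Each
of these lines contains $s^2+1\ge n$ points of $S$. Every other secant has an
equation $X_2=u_0X_0+u_1X_1$ with $u_0,u_1\in U$, so it contains exactly $n$
points of $S$. Hence $S$ is an $SG_n$-set. It contains four collinear points with
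cross-ratio $\tau$, and therefore lies in no finite subplane.

There is a similar example in space. The union of $n$ planes through a line of
$PG(3,s)$ has $ns^2+s+1$ points and satisfies (ii).

\section{A vector field of small degree}\label{field}

From now on $n\ge 8$ and $S$ is an $SG_n$-set of size $v$. Put $N=v-1$, and let
$\K$ be the algebraic closure of $\F$.

In the dual plane over $\K$, the set $S$ becomes a set $\cA$ of $v$ lines, which
we identify with linear forms. The secants become the set $\cP$ of points lying
on at least two lines of $\cA$. Let $m_P\ge n$ be the number of lines of $\cA$
through $P\in\cP$, and let $r_\ell$ be the number of points of $\cP$ on
$\ell\in\cA$. Each line $\ell$ misses some point of $\cP$, so $r_\ell\ge n$.
Moreover,
\begin{equation}\label{count}
\sum_{P\in\cP\cap\ell}(m_P-1)=N,\qquad\mbox{whence}\qquad
n\le r_\ell\le \frac{N}{n-1}.
\end{equation}

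Write $X=(X_0,X_1,X_2)$. A \emph{vector field of degree $j$} is a triple $\theta$
of forms of degree $j$ in $X$, taken modulo the triples $hX$. It is
\emph{tangent} to a line $\ell$ if $\ell$ divides $\ell(\theta)$. It is
\emph{logarithmic} if it is tangent to every line of $\cA$. Let $d$ be the least
degree of a non-zero logarithmic field, and put
$$c=\sum_{P\in\cP}(m_P-1)-N.$$

\begin{lemma}\label{degree}
We have $d(N-d)\le c$ and $d<N/(n-2)$. If $v\le(n-1)^3$, then $d<N/(n-1)$.
\end{lemma}

Since $\sum m_P(m_P-1)=vN$ and $m_P\ge n$, we have
\begin{equation}\label{cbound}
c\le \frac{N(N-n+1)}{n}<\frac{N^2}{n}.
\end{equation}
Let $\mathcal T$ be the tangent bundle of the plane. Let $E$ be the kernel of
the map $\mathcal T(-1)\to\bigoplus_{\ell\in\cA}\cO_\ell$ that takes normal
components. The sections of $E(j)$ are the logarithmic fields of degree $j$, and
the cokernel of the map is supported on $\cP$.

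Take affine coordinates $x,y$ centred at $P\in\cP$, such that $x=0$ is a line of
$\cA$. Let $f$ be the product of the $m=m_P$ lines through $P$. The fields
tangent to these lines form a free module with basis $x\partial_x+y\partial_y$
and $(f/x)\partial_y$. Indeed, subtracting a multiple of the first field leaves
a field $g\partial_y$, and this is tangent to the lines exactly when $f/x$
divides $g$. It follows that $E$ is locally free of rank two.

In degree $i$, the local map has rank $\min(i+2,m)$ and its target has dimension
$m$. So the cokernel has length $\binom{m-1}{2}$ at $P$, and
$$\chi(E(j))=(j+1)(j+3)-v(j+1)+\sum_{P\in\cP}\binom{m_P-1}{2}.$$
We compare this with the Riemann--Roch formula
$\chi=2+\frac32c_1+\frac12c_1^2-c_2$, using $\sum\binom{m_P}2=\binom v2$. The
result is
$$c_1(E(j))=2j-N,\qquad c_2(E(j))=c-j(N-j).$$

Take $j=\lfloor (N-1)/2\rfloor$. Then $c_1(E(j))$ is $-1$ or $-2$, and in both
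cases $\chi(E(j))=1-c_2(E(j))$. This number is positive, because
$j(N-j)\ge N^2/4-1\ge c$ by (\ref{cbound}). Since $E^\vee\cong E(N)$, Serre
duality gives $h^2(E(j))=h^0(E(N-j-3))$, and here $N-j-3<j$. Therefore $E(j)$
has a non-zero section, and $d<N/2$.

By the minimality of $d$, a non-zero section of $E(d)$ vanishes on no curve.
Hence $c_2(E(d))\ge0$, which is the first assertion.

The function $t(N-t)$ increases for $t\le N/2$. At $t=N/(n-2)$ its value is
$N^2(n-3)/(n-2)^2\ge N^2/n>c$. At $t=N/(n-1)$ its value exceeds $N(N-n+1)/n$
exactly when $N<(n-1)^3$. This proves Lemma \ref{degree}.

\medskip
In particular $v\ge 6d+2$. Fix a non-zero logarithmic field $\theta$ of degree
$d$, and consider the vector product $\gamma=X\times\theta$. It is a non-zero
triple of forms of degree $d+1$.

\begin{lemma}\label{gamma}
For $P\in\cP$ we have $\gamma(P)=0$, and the form $P\cdot\gamma$ is divisible by
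every line of $\cA$ through $P$. The components of $\gamma$ have no common
factor. Moreover, $r_\ell\le d+1$ for every $\ell\in\cA$.
\end{lemma}

The vector $\theta(P)$ is annihilated by two independent forms that vanish at
$P$. So it is a multiple of $P$, and $\gamma(P)=0$. If $\ell\in\cA$ contains $P$
and $X$, then $\ell$ annihilates $P$, $X$ and $\theta(X)$. Thus
$P\cdot\gamma=\det(P,X,\theta)$ vanishes on $\ell$.

Suppose that an irreducible form $G$ divides $\gamma$. As $X\cdot(\gamma/G)=0$,
we can write $\gamma/G=X\times\theta'$, and then $\theta\equiv G\theta'$ modulo
$X$. The field $\theta'$ has degree $d-1$ and is tangent to every line of $\cA$
other than $G$. By the minimality of $d$, the form $G$ is a line $\ell\in\cA$
and $\ell(\theta')$ does not vanish identically on $\ell$.

For $P\in\cP\cap\ell$, the form $\det(P,X,\theta')$ is divisible by the other
$m_P-1$ lines through $P$. Its restriction to $\ell$ is the product of
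$\ell(\theta')$ and a non-zero linear form vanishing at $P$. So the restriction
of $\ell(\theta')$ has a zero of order at least $m_P-2$ at $P$. By
(\ref{count}),
$$d-1\ge N-r_\ell\ge N-\frac{N}{n-1},$$
which contradicts Lemma \ref{degree}.

Hence $\gamma$ has no common factor. In particular it does not vanish
identically on any $\ell\in\cA$. Since it has $r_\ell$ zeros on $\ell$, we get
$r_\ell\le d+1$, and Lemma \ref{gamma} follows.

\medskip
Note that $d\ge n-1$. Choose the coordinates so that the line $X_2=0$ misses
$\cP$. In affine computations we put $X=(x,y,1)$ and write $\partial_1,\partial_2$
for the two partial derivatives.

\begin{lemma}\label{vanish}
Let $f\in\K[x,y]$ have multiplicity at least $\mu\ge1$ at every point of $\cP$.
If $\deg f\le 3d+1$ and $\deg f\le 2\mu d/3$, then $f=0$.
\end{lemma}

By Lemma \ref{degree},
\begin{equation}\label{flags}
\sum_{\ell\in\cA}r_\ell=\sum_{P\in\cP}m_P>c+N\ge (d+1)v-(d^2+d+1).
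\end{equation}
So the non-negative integers $d+1-r_\ell$ have sum less than $d^2+d+1$. A line
with $r_\ell\le2d/3$ contributes at least $d/3+1$ to this sum, so there are fewer
than $3d$ such lines. More than $v-3d\ge3d+2$ lines remain. On each of them $f$
has more than $\deg f$ zeros, counted with multiplicity. All these lines
therefore divide $f$, and $f=0$.

\section{Most secants meet the set in part of a subline}\label{frob}

The result of this section holds for sets of any size.

\begin{theorem}\label{sublines}
Let $S$ be an $SG_n$-set in $PG(2,\F)$ with $n\ge8$. Then $\F$ has
characteristic $p>0$, and there is a power $q\ge s$ of $p$ with the following
property. Among the pairs consisting of a point of $S$ and a secant $L$ through
it, the proportion for which $S\cap L$ is not projectively equivalent to a
subset of $PG(1,q)$ is less than $3/q$.
\end{theorem}

The main step is a description of $\theta$. For a triple $a=(a_0,a_1,a_2)$ of
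polynomials, we call the polynomials $a_i\partial_ha_j-a_j\partial_ha_i$ the
\emph{minors} of $a$. Their linear span does not change when the $a_i$ undergo
an invertible linear transformation.

\begin{lemma}\label{power}
The characteristic $p$ is positive, and $\theta$ is represented by a triple
$(a_0^q,a_1^q,a_2^q)$. Here $q\ge s$ is a power of $p$, and the $a_i$ are forms
of degree $k=d/q$ without a common factor whose minors are not all zero.
\end{lemma}

Differentiating $X\cdot\gamma=0$ gives
$$X\cdot\partial_1\gamma=-\gamma_0,\qquad X\cdot\partial_2\gamma=-\gamma_1.$$
The components $\gamma_0$ and $\gamma_1$ are not both zero, since otherwise
$\gamma=0$. So for some $i$ the vectors $\gamma$ and $\partial_i\gamma$ span a
two-dimensional subspace $W$ of $\K(x,y)^3$. For $j=1,2$, consider
$$\det(\gamma,\partial_i\gamma,\partial_j\gamma)\qquad\mbox{and}\qquad
\det(\gamma,\partial_i\gamma,\partial_j\partial_i\gamma).$$
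These polynomials have degree at most $3d+1$.

Let $P\in\cP$. By Lemma \ref{gamma}, $P\cdot\gamma$ has multiplicity at least
$n$ at $P$. Thus in each of the two matrices a non-trivial constant combination
of the rows has all its entries of multiplicity at least $n-2\ge6$ at $P$. The
determinants then have multiplicity at least $6$ at every point of $\cP$, and
they vanish by Lemma \ref{vanish}.

This means that $W$ is stable under $\partial_1$ and $\partial_2$. Let $\varphi$
be the vector orthogonal to $W$, scaled so that one of its coordinates is $1$.
Then $\partial_j\varphi$ is also orthogonal to $W$, and that coordinate of
$\partial_j\varphi$ is $0$. Hence $\partial_1\varphi=\partial_2\varphi=0$. So the
coordinates of $\varphi$ are constants if $p=0$, and $p$-th powers if $p>0$.

Now rescale $\varphi$ to a triple of forms without a common factor. By unique
factorization these forms are again constants or $p$-th powers, respectively.
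The components of $X\times\varphi$ have no common factor either. Indeed, suppose
that they all vanish on an irreducible curve. Then the ratios of the $X_i$ agree
on this curve with the ratios of the $\varphi_i$. The function field of the curve
would thus be generated by constants or by $p$-th powers, which is impossible.

The triple $\gamma$ is orthogonal to $X$ and to $\varphi$, and it has no common
factor by Lemma \ref{gamma}. So it is a constant multiple of $X\times\varphi$,
and we may take $\theta=\varphi$. Since $d>0$, the triple $\varphi$ is not
constant, and hence $p>0$. Write $\theta=(a_0^q,a_1^q,a_2^q)$ with $q$ the largest
possible power of $p$. If all the minors of $a$ were zero, then the $a_i$ would
be $p$-th powers by the argument above, contrary to the choice of $q$.

It remains to show that $q\ge n-1$. For $P=(x_0,y_0,1)\in\cP$ put
$$A=a_0-x_0^{1/q}a_2,\qquad B=a_1-y_0^{1/q}a_2,$$
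and let $\mu_P$ be the smaller of the multiplicities of $A$ and $B$ at $P$. Then
\begin{equation}\label{local}
P\cdot\gamma=\pm\bigl((x-x_0)B^q-(y-y_0)A^q\bigr).
\end{equation}
The lowest terms of the two products cannot cancel, since their exponents of
$x-x_0$ are different modulo $q$. So (\ref{local}) has multiplicity exactly
$1+q\mu_P$ at $P$, and Lemma \ref{gamma} gives $q\mu_P\ge n-1$. Computing the
minors from the triple $(A,B,a_2)$, we also see that
\begin{equation}\label{minors}
\mbox{every minor of $a$ has multiplicity at least $\mu_P-1$ at $P$.}
\end{equation}

Suppose that $q<n-1$, and put $\mu=\lceil (n-1)/q\rceil\ge2$. Then
$q(\mu-1)\ge q\mu/2\ge3$. The minors have degree less than
$2k=2d/q\le 2(\mu-1)d/3$, and $2k\le d$. By (\ref{minors}) and Lemma \ref{vanish}
they all vanish, a contradiction. This proves Lemma \ref{power}.

\medskip
We shall use Lang's theorem \cite{la} in the following form. If a bijection of
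$\K^m$ is semilinear with respect to $t\mapsto t^q$, then $\K^m$ has a basis of
fixed vectors. The induced map of the projective space therefore has a
subgeometry $PG(m-1,q)$ as its set of fixed points.

To prove Theorem \ref{sublines}, let $P\in\cP$ have $\mu_P=1$, and take $P$ as
the origin. The lowest term of (\ref{local}) is $\pm(xB_1^q-yA_1^q)$, where $A_1$
and $B_1$ are the linear parts of $A$ and $B$. It is divisible by the $m_P\ge3$
lines of $\cA$ through $P$. If $A_1$ and $B_1$ were dependent, it would have at
most two distinct linear factors. So $(x,y)\mapsto(A_1^q,B_1^q)$ is a semilinear
bijection, and it fixes the directions of these lines. By Lang's theorem the
directions lie in a subline $PG(1,q)$. Dually, the secant that corresponds to $P$
has the required property.

It is now enough to count the incident pairs $(P,\ell)$ with $\mu_P\ge2$. Take a
non-zero minor. By (\ref{minors}) it vanishes at every such $P$. It is divisible
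by fewer than $2k$ lines, each with at most $d+1$ points of $\cP$, and it has
fewer than $2k$ zeros on every other line. So the number of these pairs is less
than $2k(v+d+1)\le 12kv/5$. By (\ref{flags}), the number of all incident pairs
exceeds $d(v-d)\ge5dv/6$. The ratio is less than $3k/d=3/q$, and Theorem
\ref{sublines} is proved.

\section{Small sets are contained in a finite subplane}

\begin{theorem}\label{main}
Let $S$ be an $SG_n$-set of size $v$ in $PG(2,\F)$ with $n\ge8$, and suppose that
$$v\le (n-2)s^2\qquad\mbox{or}\qquad v\le(n-1)^3.$$
Then $\F$ has a subfield $\F_q$ such that $S$ is contained in a subplane
$PG(2,q)$. Moreover $q<(v-1)/(n-2)$, and in the second case $q<(v-1)/(n-1)$.
\end{theorem}

By Lemma \ref{degree}, either hypothesis gives $d<s^2$. In the notation of Lemma
\ref{power} we then have $k=d/q<s$. We regard $a$ as a rational map of the plane,
and we show that it is linear.

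First, the forms $a_0,a_1,a_2$ are linearly independent. Otherwise
$L(\theta)=0$ for a non-zero linear form $L$. For $P\in\cP$ the vector
$\theta(P)$ is a multiple of $P$, so $L(P)=0$ or $a(P)=0$. The polynomials $La_i$
therefore vanish on $\cP$. They have degree at most $k+1\le 2d/3$, so they are
zero by Lemma \ref{vanish}. This is impossible.

Next we show that $a$ maps lines into lines. Let $w=(w_1,w_2)$ be a pair of new
variables. Define the Hasse derivatives $f^{(i)}$ in the direction $w$ by
$$f(x+tw_1,y+tw_2)=\sum_{i\ge0}f^{(i)}t^i,$$
and put
$$D_i=\det\bigl(a,a^{(1)},a^{(i)}\bigr)\qquad(i\ge2).$$
Then $D_i$ is a form of degree $i+1$ in $w$. Its coefficients are polynomials in
$x,y$ of degree at most $3k\le2d/3$.

\begin{lemma}\label{lines}
$D_i=0$ for every $i\ge2$.
\end{lemma}

For $\ell\in\cA$ we have $\ell(\theta)=\ell'(a)^q$, where $\ell'$ is obtained
from $\ell$ by taking $q$-th roots of the coefficients. So $a$ maps $\ell$ into
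the line $\ell'$. Consequently, at a point $P\in\cP$ the form $D_i$ vanishes in
the $m_P\ge n$ directions of the lines of $\cA$ through $P$. If $i\le n-2$, all
its coefficients therefore vanish at $P$. Lemma \ref{vanish} now gives $D_i=0$
for $i\le n-2$.

Suppose that $D_i\ne0$ for some $i$, and let $e$ be the least such index. Then
$n-1\le e\le k$. Since the minors of $a$ are not all zero, $a$ and $a^{(1)}$ are
independent over $\K(x,y,w)$. Their span contains $a^{(i)}$ for all $i<e$, but it
does not contain $a^{(e)}$.

If $e$ is not a power of $p$, there is an integer $j$ with $1\le j\le e/2$ and
$\binom ej\not\equiv0\pmod p$. Write $a^{(e-j)}=\alpha a+\beta a^{(1)}$ and take
the $j$-th Hasse derivative of both sides. This expresses $\binom ej a^{(e)}$ as
a combination of $a,a^{(1)},\dots,a^{(j+1)}$. As $j+1<e$, we have a
contradiction. So $e$ is a power of $p$, and then $k\ge e\ge s$. This contradicts
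$k<s$, and Lemma \ref{lines} is proved.

\medskip
Put $J=\det(a,\partial_1a,\partial_2a)$. Take an affine point $R$ at which some
minor of $a$ is non-zero. For all but at most one direction $w$, the vectors
$a(R)$ and $a^{(1)}(R,w)$ are independent. By Lemma \ref{lines}, for each such
$w$ we have
\begin{equation}\label{span}
a(R+tw)\in\langle a(R),\,a^{(1)}(R,w)\rangle\qquad\mbox{for all }t.
\end{equation}
If $J(R)=0$, this puts all the values of $a$ in one two-dimensional space, and
the $a_i$ are dependent. So $J\ne0$.

Now let $R$ be any affine point with $J(R)\ne0$, and take it as the origin. There
are linear combinations $b_1,b_2$ of the $a_i$ that vanish at $R$ and have linear
parts $x$ and $y$. By (\ref{span}) we have $yb_1=xb_2$. In homogeneous form this
says that
$$b_1=X_0g,\qquad b_2=X_1g,$$
where $g$ is a form of degree $k-1$.

Suppose that $k>1$, and let $C$ be a component of the curve $g=0$. Apart from the
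finitely many common zeros of the $a_i$, the map $a$ sends all of $C$ to the
point $a(R)$. Along $C$ the polynomials $b_1,b_2$ vanish and their gradients are
proportional. So $C$ is the line at infinity or a component of $J=0$. There are
only finitely many such curves, and each of them determines the point $a(R)$.
But $a(R)$ takes infinitely many values as $R$ varies. This contradiction shows
that $k=1$.

Thus $d=q$, and $X\mapsto\theta(X)$ is a semilinear bijection of $\K^3$. By
Lang's theorem, its fixed points form a subplane of order $q$. This subplane
contains $\cP$, and hence every line of $\cA$ is one of its lines. Dually, $S$
lies in a subplane $PG(2,q)$ of $PG(2,\K)$.

Finally, $S$ contains four points of which no three are collinear. Take them as
a frame. The points of $S$ then have coordinates in the field $\F\cap\F_q$, of
order $q_0$ say. In the dual coordinates, $(X_0^{q_0},X_1^{q_0},X_2^{q_0})$ is a
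non-zero logarithmic field. So $q_0\ge d=q$, and $\F_q\subseteq\F$. The bounds on
$q=d$ are those of Lemma \ref{degree}. The proof of Theorem \ref{main} is
complete.

\begin{corollary}
Let $n\ge8$. Suppose that a finite set $S$ in a projective space over a field of
characteristic $p>0$ satisfies {\rm(ii)} and is not contained in a plane. Then
$|S|>(n-2)s^2$.
\end{corollary}

After intersecting $S$ with a solid spanned by four of its points, we may assume
that $S$ spans $PG(3,\F)$. Choose a basis $e_0,\dots,e_3$ such that
$e_0,e_1,e_0+e_1,e_2,e_3$ are points of $S$. Let $t_0,t_1,t_2$ be independent
indeterminates, and project from $(t_0:t_1:t_2:1)$ onto the plane $X_3=0$. The
centre lies on no plane defined over $\F$, so the image is an $SG_n$-set of size
$|S|$.

The line through $e_2$ and the image of $e_3$ meets the line $e_0e_1$ in
$(t_0:t_1:0)$. This point has a transcendental cross-ratio with $e_0$, $e_1$ and
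$e_0+e_1$. So the image lies in no finite subplane, and the corollary follows
from Theorem \ref{main}. By Section \ref{ex}, the bound cannot be raised to
$ns^2+s+1$.

\section{The case of Steiner systems}

\begin{theorem}\label{steiner}
Let $S$ be a Steiner system with block size $n\ge8$ and $v\le(n-1)^3$ points,
embedded in $PG(2,\F)$ for some field $\F$. Then $S$ is a maximal arc of degree
$n$ in a subplane $PG(2,q)$, where $q=(v-n)/(n-1)$. If the characteristic is not
$2$, then $S$ is a subplane $PG(2,n-1)$, or a subplane $PG(2,n)$ with one line
removed.
\end{theorem}

Every point of $S$ lies on $r=(v-1)/(n-1)$ secants. By Theorem \ref{main}, $S$ is
contained in a subplane $PG(2,q)$ with $q<r$. Each point of this subplane lies on
only $q+1$ of its lines, so $r=q+1$. Hence every line of the subplane that meets
$S$ is a secant, and $S$ is a maximal arc of degree $n$.

If $q$ is odd, Theorem \ref{bbm} leaves only $n=q+1$ and $n=q$. In the first case
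$S$ is the whole subplane. In the second case the complement of $S$ in the
subplane has $q+1$ points and meets every line, so it is a line. This proves
Theorem \ref{steiner}.

\medskip
Conversely, every maximal arc of degree $n$ in $PG(2,q)$ is an embedded Steiner
system over every field containing $\F_q$. The bound on $v$ cannot be improved
when $n-1$ is a prime power, because the Hermitian unital in $PG(2,(n-1)^2)$ has
$(n-1)^3+1$ points and is not a maximal arc.

\end{document}
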